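# A short proof of stochastic homogenization for discrete ferromagnetic thin films

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides, Cicalese and Ruf proved that ferromagnetic Potts energies on a stationary thin random lattice Γ-converge almost surely to a homogeneous surface energy. We give a short proof under the same hypotheses, allowing any finite number of phases, interactions of infinite range and non-ergodic lattices. We use a cell problem that is exactly subadditive on arbitrary sets. Integrating its value over the height of the interface gives an ordinary volume-order subadditive process, stationary under all lattice translations. One Vitali covering then yields both Γ-inequalities, and also the deterministic compactness and integral representation theorem.

## 1. The theorems

We use the model of [BCR], with the hypotheses as stated in its introduction. Let $2\le k<d$, and let $\pi$ be the projection of $\mathbb R^d$ onto $\mathbb R^k=\mathbb R^k\times\{0\}$. A set $\mathcal L\subset\mathbb R^d$ is a *thin admissible lattice* if there are $M,r_0>0$ and $R\ge1$ such that
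$$
\operatorname{dist}(x,\mathbb R^k)\le M,\qquad |x-y|\ge r_0,\qquad \operatorname{dist}(z,\mathcal L)\le R
$$
for all distinct $x,y\in\mathcal L$ and all $z\in\mathbb R^k$. Two points are *neighbours*, $x\sim y$, if their Voronoi cells in the slab $\mathbb R^k\times[-2M,2M]^{d-k}$ meet in a set of dimension $d-1$.

Let $S\subset\mathbb R^q$ have $q\ge2$ elements. For $v:\mathcal L\to S$ and bounded $A\subset\mathbb R^k$, put
$$
E_\varepsilon(v,A)=\varepsilon^{k-1}\sum_{x,y\in\mathcal L:\ \varepsilon\pi x,\,\varepsilon\pi y\in A}f_\varepsilon(x,y,v(x),v(y)).
$$
Here $f_\varepsilon$ equals a Borel function $f^\varepsilon_{nn}$ if $x\sim y$, and a Borel function $f^\varepsilon_{lr}$ otherwise. Write $[\,\cdot\,]$ for the indicator of a statement. Since $S$ is finite, Hypotheses 1 and 2 of [BCR] take the following form.

**(H1)** There are $c>0$ and a nonincreasing $J:[0,\infty)\to[0,\infty)$ with $\int_{\mathbb R^k}J(|\xi|)|\xi|\,d\xi<\infty$ such that
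$$
c\,[x\sim y]\,[a\ne b]\le f_\varepsilon(x,y,a,b)\le J(|x-y|)\,[a\ne b].
$$

**(H2)** The functions $f^\varepsilon_{nn},f^\varepsilon_{lr}$ do not depend on $\varepsilon$. They are unchanged when $x$ and $y$ are translated by the same vector of $\mathbb R^k$.

Define $P_\varepsilon v:\mathbb R^k\to\mathbb R^q$ on the Voronoi cell of $z\in\varepsilon\pi\mathcal L$ as the mean of $v$ over $\{x:\varepsilon\pi x=z\}$. On a bounded open Lipschitz set $D\subset\mathbb R^k$, Γ-convergence refers to the convergence $P_\varepsilon v_\varepsilon\to u$ in $L^1(D)$.

For $a,b\in S$, $z\in\mathbb R^k$ and $\nu\in\mathbb S^{k-1}$, the *flat jump* $g^{ab}_{z,\nu}$ equals $a$ on $\{y:(y-z)\cdot\nu\ge0\}$ and $b$ elsewhere. Let $Q_\nu$ be any open unit cube centred at $0$ with a face orthogonal to $\nu$.

A *stationary* thin admissible lattice is a sequence of random points that almost surely enumerates a thin admissible lattice $\mathcal L(\omega)$, with deterministic constants, and satisfies $\mathcal L(\tau_z\omega)=\mathcal L(\omega)+z$. Here $(\tau_z)_{z\in\mathbb Z^k}$ is a measure-preserving group action.

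**Theorem A (stochastic homogenization).** *Let $\mathcal L$ be a stationary thin admissible lattice, and assume (H1) and (H2). Almost surely the following holds. For all $a,b,\nu$ the limit*
$$
\phi_{\rm hom}(\omega;a,b,\nu)=\lim_{\eta\to0}\limsup_{t\to\infty}\frac1{t^{k-1}}\min\Big\{E_1(v,tQ_\nu):\ v(x)=g^{ab}_{0,\nu}(\pi x)\text{ if }\operatorname{dist}(\pi x,\partial(tQ_\nu))\le\eta t\Big\}\tag{1.1}
$$
*exists. For every bounded open Lipschitz set $D$, the energies $E_\varepsilon(\cdot,D)$ Γ-converge to*
$$
\int_{S_u\cap D}\phi_{\rm hom}(\omega;u^+,u^-,\nu_u)\,d\mathcal H^{k-1}\quad\text{if }u\in BV(D;S),\qquad+\infty\quad\text{otherwise}.
$$
*If the action is ergodic, then $\phi_{\rm hom}$ is deterministic.*

**Theorem B (compactness and integral representation).** *Let $\mathcal L$ be a thin admissible lattice, and assume (H1). Every sequence $\varepsilon\to0$ has a subsequence, and there is a bounded Borel function $\phi$, with the following property. For every bounded open Lipschitz set $D$, the energies $E_\varepsilon(\cdot,D)$ Γ-converge along the subsequence to*
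$$
E(u,D)=\int_{S_u\cap D}\phi(z,u^+,u^-,\nu_u)\,d\mathcal H^{k-1}(z)\quad\text{if }u\in BV(D;S),\qquad+\infty\quad\text{otherwise}.\tag{1.2}
$$
*For open Lipschitz $A\subset D$ and $u\in BV(D;S)$, the Γ-limit of $E_\varepsilon(\cdot,A)$ with respect to convergence in $L^1(D)$ is $E(u,A)$.*

These are Theorems 5.7 and 3.2 in the arXiv version of [BCR]. We do not treat that paper's further results on boundary data, volume constraints and random deposition.

## 2. Earlier proofs, and what is new

The proof in [BCR] follows Alicandro, Cicalese and Ruf [ACR]. Its deterministic half uses a fundamental estimate, density of polyhedral partitions [BCG], the De Giorgi–Letta criterion and the integral representation theorem of [BFLM]. Its probabilistic half truncates the interactions and builds a $(k-1)$-dimensional subadditive process in each rational direction. It then proves separately that the limit is invariant under the whole group, and treats cubes with moving centres by Birkhoff's theorem and conditional expectations.

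Later work on continuum models [CDSZ, Mo, BR] also uses a process on a hyperplane, followed by a second probabilistic argument for moving centres. The most direct proof I know is that of Bach and Ruf [BR], for continuum partitions. It replaces integral representation by blow-up and by a recovery construction for polyhedral partitions.

The theorems above are not new. The contribution is the proof, which rests on two devices.

1. **A boundary penalty in place of boundary values.** It makes the cell problem exactly subadditive on arbitrary sets, even for interactions of infinite range.
2. **Integration over the height of the interface.** It produces a $k$-dimensional process that is $\mathbb Z^k$-stationary for every normal, rational or not. To my knowledge this has not been used for multiphase surface energies.

| Earlier proofs | This proof |
|---|---|
| Comparison of long bonds with neighbour bonds; truncation | The tail estimate (3.2) |
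| Cube-packing lemma with edge corrections | The inequality (4.1) |
| Abstract integral representation, or polyhedral recovery sequences; polyhedral density | One Vitali covering (§5) |
| Rational frames; separate proof of invariance; second ergodic argument | One volume-order process (§6) |

Several ideas are borrowed. Averaging over cuts goes back to De Giorgi. Covering by sets on which local minima are known is the idea of the global method [BFM, BFLM], applied here directly to the discrete energies. The chain of neighbours in Lemma 1 is constructed as in [BCR]. For two phases, the coarea formula gives a related volume-order cell problem, as in [CT] for periodic media.

### Results used without proof

For $u\in BV_{\rm loc}(\mathbb R^k;S)$ put $\mu_u(A)=\mathcal H^{k-1}(S_u\cap A)$; this measure is comparable to $|Du|$. Let $N_s(A)$ be the open $s$-neighbourhood of $A$, and let $\kappa$ be the volume of the unit ball of $\mathbb R^{k-1}$.

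From the textbook [AFP, Chapters 2–3] we use compactness and lower semicontinuity in $BV$, the coarea formula, Lebesgue differentiation for Radon measures, and the following facts.

* **Translations.** For bounded open $U$, we have $|\{z\in U:u(z+\zeta)\ne u(z)\}|\le C|\zeta|\,\mu_u(N_{|\zeta|}(U))$.
* **Blow-up.** For $\mu_u$-a.e. $z$, the flat jump $g$ through $z$ with data $(u^+,u^-,\nu_u)(z)$ satisfies, as $r\to0$,
$$
\mu_u(B_r(z))=\kappa r^{k-1}+o(r^{k-1}),\qquad |B_r(z)\cap\{u\ne g\}|=o(r^k).\tag{2.1}
$$
* **Extension.** If $D$ is bounded, open and Lipschitz, every $u\in BV(D)$ has an extension $\tilde u\in BV(\mathbb R^k)$ with $|D\tilde u|(\partial D)=0$.
* **Vitali–Besicovitch.** Let $\mu$ be a Radon measure. If a family of closed balls contains arbitrarily small balls centred at each point of a bounded Borel set, then a countable disjoint subfamily covers $\mu$-almost all of that set.

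The only probabilistic input is the Akcoglu–Krengel theorem [AK], which the earlier proofs also use. See [DM, LM] for this form.

**Subadditive ergodic theorem.** *Let $F(A,\omega)$ be random variables indexed by the half-open coordinate boxes $A\subset\mathbb R^k$ with integer vertices. Suppose that $0\le F(A)\le C|A|$, that $F$ is subadditive under finite partitions, and that $F(A+z,\tau_z\omega)=F(A,\omega)$ for $z\in\mathbb Z^k$. Then there is a $\tau$-invariant random variable $\varphi$ such that, almost surely, $F(nQ)/|nQ|\to\varphi$ as $n\to\infty$ in $\mathbb N$, for every cube $Q$ of this kind.*

## 3. Discrete and continuum configurations

In §§3–5 the lattice is fixed, only (H1) is assumed, and $\varepsilon\le1$ tends to $0$ along a sequence. Constants $C$ depend only on $k,d,S,M,r_0,R,c,J$.

A *site* is a point $x\in\mathcal L$, regarded as located at $\varepsilon\pi x$. **From now on, in expressions such as $x\in A$, $|x-y|$, $B_\varepsilon(x)$ and $g(x)$, a site stands for its location.** Different sites may have the same location.

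Every point of $\mathbb R^k$ is within $R\varepsilon$ of a site, and every ball of radius $\varepsilon$ contains at most $C$ sites. So the balls $B_\varepsilon(x)$ have bounded overlap, and $\varepsilon^k\#\{x\in A\}\le C|N_\varepsilon(A)|$.

Put $J_\varepsilon(x,y)=\varepsilon^{k-1}J(|x-y|/\varepsilon)$. Since $J$ is nonincreasing, the $(x,y)$ term of $E_\varepsilon$ is at most $J_\varepsilon(x,y)[v(x)\ne v(y)]$. The function $\hat J(\xi)=J((|\xi|-2)_+)$ satisfies $\int\hat J(\xi)(1+|\xi|)\,d\xi<\infty$. Comparing sums with this integral and with its tails gives
$$
\sum_yJ_\varepsilon(x,y)|x-y|\le C\varepsilon^k,\tag{3.1}
$$
$$
\sum_{x\in A}\ \sum_{y:\,|x-y|\ge\gamma}J_\varepsilon(x,y)(1+|x-y|)\to0\qquad(A\text{ bounded},\ \gamma>0).\tag{3.2}
$$

For $S$-valued $u$, write $v_\varepsilon\Rightarrow u$ *in* $A$ if
$$
\big|\{z\in A:\ v_\varepsilon(x)\ne u(z)\text{ for some site $x$ with }|x-z|\le R\varepsilon\}\big|\to0 .
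$$
This implies $P_\varepsilon v_\varepsilon\to u$ in $L^1(A)$. If $v_\varepsilon\Rightarrow u$ and $w_\varepsilon\Rightarrow w$ in an open set $A'$, and $A\Subset A'$, then
$$
\limsup_\varepsilon\ \varepsilon^k\#\{x\in A:v_\varepsilon(x)\ne w_\varepsilon(x)\}\le C|A'\cap\{u\ne w\}|.\tag{3.3}
$$
Indeed, for each site counted, $B_\varepsilon(x)$ is covered by $A'\cap\{u\ne w\}$ and the two exceptional sets.

**Lemma 1 (compactness).** *Let $D$ be bounded and open. If $\sup_\varepsilon E_\varepsilon(v_\varepsilon,D)<\infty$, then along a subsequence $v_\varepsilon\Rightarrow u$ in $D$ for some $u\in BV(D;S)$.*

*Proof.* In this paragraph we work in $\mathbb R^d$. Any $x,y\in\mathcal L$ are joined by a chain of neighbours lying within distance $C$ of the segment $[x,y]$. To see this, join $x$ by a segment to a generic point near $y$. This segment avoids all intersections of two Voronoi cells that have dimension at most $d-2$. The cells it meets therefore contain such a chain, because all cells have diameter at most $C$.

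Now tile $\mathbb R^k$ by closed cubes of side $\varepsilon$. Call a cube *good* if $v_\varepsilon$ is constant on the sites within $R\varepsilon$ of it. Let $\tilde v_\varepsilon$ equal this constant on each good cube, and a fixed element of $S$ on the bad cubes. Good cubes that touch carry the same value, so $\tilde v_\varepsilon$ jumps only on faces of bad cubes.

Within distance $C\varepsilon$ of each bad cube there are neighbours with different values. By (H1), for open $U\Subset D$ and small $\varepsilon$, at most $C\varepsilon^{1-k}E_\varepsilon(v_\varepsilon,D)$ bad cubes meet $U$. Their total volume is $O(\varepsilon)$, and $|D\tilde v_\varepsilon|(U)\le CE_\varepsilon(v_\varepsilon,D)$.

Since this bound is independent of $U$, a subsequence of $\tilde v_\varepsilon$ converges in $L^1(D)$ to some $u\in BV(D;S)$. The exceptional set in the definition of $v_\varepsilon\Rightarrow u$ is covered by the bad cubes and $\{\tilde v_\varepsilon\ne u\}$, so its measure tends to $0$. ∎

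For $u\in BV_{\rm loc}(\mathbb R^k;S)$, define a *sample* $u^\varepsilon$ by letting $u^\varepsilon(x)$ be any value that $u$ takes on at least a fraction $1/q$ of $B_\varepsilon(x)$. For a flat jump we choose $g^\varepsilon(x)=g(x)$. Almost every point is a density point of its level set, so $u^\varepsilon\Rightarrow u$ in every bounded set. Put
$$
G_\varepsilon(u,A)=\sum_{x\in A}\sum_yJ_\varepsilon(x,y)[u^\varepsilon(x)\ne u^\varepsilon(y)].
$$

**Lemma 2 (cost of a sample).** *For bounded $A$,*
$$
\limsup_\varepsilon G_\varepsilon(u,A)\le C\mu_u(\overline A).
$$
*Moreover, $G_\varepsilon(g,A)$ is bounded uniformly over $\varepsilon\le1$ and all flat jumps $g$.*

*Proof.* If $u^\varepsilon(x)\ne u^\varepsilon(y)$, then $u(z)\ne u(z')$ for at least a fraction $q^{-2}$ of the pairs $(z,z')\in B_\varepsilon(x)\times B_\varepsilon(y)$. For these pairs $J(|x-y|/\varepsilon)\le\hat J((z'-z)/\varepsilon)$. Bounded overlap and the substitution $z'=z+\varepsilon\xi$ give
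$$
G_\varepsilon(u,A)\le C\int\hat J(\xi)\,\frac{|\{z\in N_\varepsilon(A):u(z+\varepsilon\xi)\ne u(z)\}|}{\varepsilon}\,d\xi .
$$
The quotient is at most $C|\xi|\,\mu_u(N_{\varepsilon+\varepsilon|\xi|}(A))$, which tends to $C|\xi|\mu_u(\overline A)$. If $\varepsilon|\xi|\ge1$, it is also at most $|\xi|\,|N_1(A)|$. So it is always bounded by $C|\xi|\big(\mu_u(N_2(A))+|N_1(A)|\big)$. This proves the second claim, and the first follows from Fatou's lemma. ∎

## 4. An exactly subadditive cell problem

For $u\in BV_{\rm loc}(\mathbb R^k;S)$ and any bounded set $A$, define
$$
\beta_\varepsilon(v,u,A)=2\sum_{x\in A,\ y\notin A}J_\varepsilon(x,y)\Big([v(x)\ne u^\varepsilon(x)]+[u^\varepsilon(x)\ne u^\varepsilon(y)]\Big),
$$
$$
H_\varepsilon(v,u,A)=E_\varepsilon(v,A)+\beta_\varepsilon(v,u,A),\qquad m_\varepsilon(u,A)=\min_vH_\varepsilon(v,u,A).
$$
Only the finitely many values of $v$ in $A$ enter. For disjoint $A_1,A_2$,
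$$
H_\varepsilon(v,u,A_1\cup A_2)\le H_\varepsilon(v,u,A_1)+H_\varepsilon(v,u,A_2).\tag{4.1}
$$
Indeed, the penalties pay for both interactions between $x\in A_1$ and $y\in A_2$, because
$$
[v(x)\ne v(y)]\le[v(x)\ne u^\varepsilon(x)]+[u^\varepsilon(x)\ne u^\varepsilon(y)]+[u^\varepsilon(y)\ne v(y)].
$$
Hence $m_\varepsilon(u,\cdot)$ is subadditive on disjoint sets. Testing with the sample gives
$$
m_\varepsilon(u,A)\le H_\varepsilon(u^\varepsilon,u,A)\le2G_\varepsilon(u,A).\tag{4.2}
$$
Finally, the triangle inequality gives $\beta_\varepsilon(v,u,A)\le\beta_\varepsilon(v,w,A)+\beta_\varepsilon(w^\varepsilon,u,A)$, and so
$$
m_\varepsilon(u,A)\le m_\varepsilon(w,A)+\beta_\varepsilon(w^\varepsilon,u,A).\tag{4.3}
$$

**Lemma 3 (comparison).** *Let $u,w\in BV_{\rm loc}(\mathbb R^k;S)$, and let $A'$ be bounded and open.*

*(a) If $A\subset A'$ is open and $\operatorname{dist}(A,\partial A')\ge\rho>0$, then, as $\varepsilon\to0$,*
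$$
m_\varepsilon(u,A')\le m_\varepsilon(w,A)+C(\mu_u+\mu_w)(\overline{A'}\setminus A)+\frac C\rho|A'\cap\{u\ne w\}|+o(1).
$$

*(b) If $v_\varepsilon\Rightarrow u$ in $A'$, then $m_\varepsilon(u,A')\le E_\varepsilon(v_\varepsilon,A')+C\mu_u(\partial A')+o(1)$.*

*Proof.* Let $A$ be as in (a), and put $K=\overline{A'}\setminus A$. We claim that whenever $v_\varepsilon\Rightarrow w$ in $A'$, there are sets $A\subset A_\varepsilon\subset A'$ with
$$
\limsup_\varepsilon\beta_\varepsilon(v_\varepsilon,u,A_\varepsilon)\le\frac C\rho|A'\cap\{u\ne w\}|.\tag{4.4}
$$
Choose $s$ uniformly in $(0,\rho/2)$. The set $N_s(A)$ separates $x$ from $y$ with probability at most $\min\{1,2|x-y|/\rho\}$. By (3.1), for every $\gamma>0$ the mean of $\beta_\varepsilon(v_\varepsilon,u,N_s(A))$ is at most
$$
\frac C\rho\varepsilon^k\#\{x\in N_{\rho/2}(A):v_\varepsilon(x)\ne u^\varepsilon(x)\}+\frac{4\gamma}\rho G_\varepsilon(u,A')+2\sum_{x\in A'}\sum_{y:\,|x-y|\ge\gamma}J_\varepsilon(x,y).
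$$
Take $A_\varepsilon=N_s(A)$ for an $s$ at which the value is at most the mean. Now let $\varepsilon\to0$, using (3.3), Lemma 2 and (3.2) on the three terms, and then let $\gamma\to0$. This proves (4.4).

(a) Apply the claim to $v_\varepsilon=w^\varepsilon$. Subadditivity, (4.2) and (4.3) give
$$
\begin{aligned}
m_\varepsilon(u,A')&\le m_\varepsilon(u,A_\varepsilon)+2G_\varepsilon(u,K)\\
&\le m_\varepsilon(w,A_\varepsilon)+\beta_\varepsilon(w^\varepsilon,u,A_\varepsilon)+2G_\varepsilon(u,K)\\
&\le m_\varepsilon(w,A)+2G_\varepsilon(w,K)+\beta_\varepsilon(w^\varepsilon,u,A_\varepsilon)+2G_\varepsilon(u,K).
\end{aligned}
$$
Conclude by Lemma 2 and (4.4).

(b) Apply the claim with $w=u$ and $A=\{z\in A':\operatorname{dist}(z,\partial A')>\rho\}$. Then
$$
m_\varepsilon(u,A')\le H_\varepsilon(v_\varepsilon,u,A_\varepsilon)+2G_\varepsilon(u,K)\le E_\varepsilon(v_\varepsilon,A')+C\mu_u(K)+o(1).
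$$
As $\rho\to0$, the set $K$ decreases to $\partial A'$. ∎

## 5. From flat jumps to Γ-convergence

Let $m^+=\limsup_\varepsilon m_\varepsilon$ and $m^-=\liminf_\varepsilon m_\varepsilon$. Define
$$
\phi^\pm(z,a,b,\nu)=\limsup_{\mathbb Q\ni r\downarrow0}\frac{m^\pm(g^{ab}_{z,\nu},B_r(z))}{\kappa r^{k-1}}.
$$
These functions are bounded, by (4.2) and Lemma 2. They are Borel, since $m_\varepsilon(g^{ab}_{z,\nu},B_r(z))$ is Borel in $(z,\nu)$ and only countably many $\varepsilon$ and $r$ occur.

**Proposition 4.** *If $\phi^+=\phi^-=:\phi$, then for every bounded open Lipschitz set $D$ the energies $E_\varepsilon(\cdot,D)$ Γ-converge to (1.2).*

*Proof.* By Lemma 1, the lower Γ-limit is infinite outside $BV(D;S)$. So let $u\in BV(D;S)$.

Extend $u$ to an element of $BV_{\rm loc}(\mathbb R^k;S)$ with $\mu_u(\partial D)=0$. To do this, label $S$ by $1,\dots,q$ and take a real-valued extension $\tilde u$ as in §2. By the coarea formula, $1+\sum_{j=1}^{q-1}[\tilde u>j+s]$ works for almost every $s\in(0,1)$. Write $\phi_u(z)=\phi(z,u^+(z),u^-(z),\nu_u(z))$.

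*The covering.* Let $z$ and $g$ satisfy (2.1), and write $B_r=B_r(z)$. For rational $\theta\in(0,1)$, Lemma 3(a) gives
$$
m^\pm(u,B_r)\le m^\pm(g,B_{\theta r})+C(1-\theta)r^{k-1}+o(r^{k-1})\qquad(r\to0).
$$
The same holds with $u$ and $g$ exchanged. Letting $r\to0$ and then $\theta\to1$, we obtain, for both signs,
$$
\limsup_{\mathbb Q\ni r\downarrow0}\frac{m^\pm(u,B_r)}{\mu_u(B_r)}=\phi_u(z).
$$
Since $m^-\le m^+$, a sequence of radii that realizes the upper limit for $m^-$ also realizes it for $m^+$. By (2.1), $|B_r|$ and $\mu_u(\partial B_r)$ are $o(\mu_u(B_r))$. Moreover, $\mu_u$-a.e. point is a Lebesgue point of $\phi_u$.

Fix $\delta>0$. We have shown that $\mu_u$-a.e. point of $D$ is the centre of arbitrarily small open balls $B\Subset D$ such that, for both signs,
$$
|B|+\mu_u(\partial B)+\Big|m^\pm(u,B)-\int_B\phi_u\,d\mu_u\Big|\le\delta\,\mu_u(B).
$$
By the Vitali–Besicovitch theorem, finitely many such balls $B_i$ have disjoint closures that cover $D$ up to $\mu_u$-measure $\delta$. With $U=\bigcup_iB_i$, it follows that
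$$
|U|+\mu_u(\overline D\setminus U)=O(\delta),\qquad\sum_im^\pm(u,B_i)=E(u,D)+O(\delta).\tag{5.1}
$$
The implied constants may depend on $\mu_u(D)$.

*Lower bound.* Let $P_\varepsilon v_\varepsilon\to u$ with $\liminf_\varepsilon E_\varepsilon(v_\varepsilon,D)<\infty$. By Lemma 1, $v_\varepsilon\Rightarrow u$ in $D$ along a subsequence that realizes this lower limit. Since $E_\varepsilon(v_\varepsilon,D)\ge\sum_iE_\varepsilon(v_\varepsilon,B_i)$, Lemma 3(b) and (5.1) give
$$
\liminf_\varepsilon E_\varepsilon(v_\varepsilon,D)\ge\sum_i\big(m^-(u,B_i)-C\mu_u(\partial B_i)\big)\ge E(u,D)-O(\delta).
$$
Let $\delta\to0$.

*Upper bound.* Let $v_\varepsilon$ be a minimizer for $m_\varepsilon(u,B_i)$ in each $B_i$, and let $v_\varepsilon=u^\varepsilon$ elsewhere. By (4.1) and (4.2),
$$
E_\varepsilon(v_\varepsilon,D)\le\sum_im_\varepsilon(u,B_i)+2G_\varepsilon(u,D\setminus U).
$$
By Lemma 2 and (5.1), the upper limit of the right side is at most $E(u,D)+O(\delta)$. At distance greater than $R\varepsilon$ from $U$ we have $P_\varepsilon v_\varepsilon=P_\varepsilon u^\varepsilon$. Therefore
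$$
\limsup_\varepsilon\|P_\varepsilon v_\varepsilon-u\|_{L^1(D)}\le C|U|=O(\delta).
$$
A diagonal choice $\delta\to0$ gives a recovery sequence. ∎

Fix a countable dense set $V\subset\mathbb S^{k-1}$.

**Proof of Theorem B.** Choose a diagonal subsequence along which $m_\varepsilon(g^{ab}_{z',\nu'},B_r(z'))$ converges for all $a,b\in S$, $z'\in\mathbb Q^k$, $\nu'\in V$ and rational $r>0$.

Let $g=g^{ab}_{z,\nu}$ be arbitrary, and let $r>0$ and $\theta\in(0,1)$ be rational. For $z'$ near $z$, apply Lemma 3(a) to the two inclusions
$$
B_{\theta^2r}(z)\Subset B_{\theta r}(z')\Subset B_r(z),
$$
with datum $g^{ab}_{z',\nu'}$ on the middle ball and $g$ on the other two. Letting $(z',\nu')\to(z,\nu)$ gives
$$
m^+(g,B_r(z))\le m^-(g,B_{\theta^2r}(z))+C(1-\theta)r^{k-1}.
$$
Hence $\phi^+=\phi^-$, and Proposition 4 applies.

For the last assertion, take a recovery sequence in $A$. Outside $A$, replace it by a sample of an extension of $u$ from $D$. This leaves $E_\varepsilon(\cdot,A)$ unchanged, and gives convergence in $L^1(D)$ because $|\partial A|=0$. ∎

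## 6. Integrating over the height of the interface

Now assume the hypotheses of Theorem A. After discarding an invariant null set, admissibility and stationarity hold for every $\omega$.

**Proposition 5.** *There is a $\tau$-invariant random function $\varphi(a,b,\nu)$, continuous in $\nu$, such that almost surely*
$$
\lim_{\varepsilon\to0}m_\varepsilon(g,A)=\varphi(a,b,\nu)\,\mu_g(A)
$$
*for every flat jump $g=g^{ab}_{z,\nu}$ and every bounded open convex set $A\ni z$.*

*Proof.* For $a=b$ take $\varphi=0$. Fix $a\ne b$ and, until Step 4, a direction $\nu\in V$. Let $g_h=g^{ab}_{h\nu,\nu}$ be the flat jump at height $h$. For bounded $A$ and Borel $I\subset\mathbb R$, put
$$
F_\varepsilon(A,I)=\int_Im_\varepsilon(g_h,A)\,dh,\qquad F_\varepsilon(A)=F_\varepsilon(A,\mathbb R).
$$

*Step 1: $F_1$ is a volume-order subadditive process.* By (4.1), $F_\varepsilon(\cdot,I)$ is subadditive on disjoint sets. We have $g_h(x)\ne g_h(y)$ only when $h$ lies between $x\cdot\nu$ and $y\cdot\nu$. So (4.2) and (3.1) give
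$$
0\le F_\varepsilon(A)\le2\sum_{x\in A}\sum_yJ_\varepsilon(x,y)|x-y|\le C|N_\varepsilon(A)|.\tag{6.1}
$$
Translating the lattice and $A$ by $z\in\mathbb Z^k$ only replaces $h$ by $h+z\cdot\nu$, which does not change the integral over $\mathbb R$. This observation and rescaling give, by (H2),
$$
F_1(A+z,\tau_z\omega)=F_1(A,\omega),\qquad F_\varepsilon(A)=\varepsilon^kF_1(A/\varepsilon).
$$

To check measurability, write $\mathcal L=\{x_i\}_{i\in\mathbb N}\subset\mathbb R^d$. The relation $x_i\sim x_j$ holds exactly when some point of their bisecting hyperplane lies in the open slab and is strictly closer to $x_i,x_j$ than to all other lattice points. This condition is open within the hyperplane, so it can be tested on the projections of rational points, and it defines an event. Thus $m_1(g_h,A)$ is jointly measurable in $(h,\omega)$: it is the infimum, over the countably many eventually constant $v\in S^{\mathbb N}$, of series with measurable nonnegative terms.

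The subadditive ergodic theorem now applies to $F_1$ and gives an invariant limit $\varphi=\varphi(a,b,\nu)\in[0,C]$. Fix $\omega$ for which its conclusion holds for all $a\ne b$ and all $\nu\in V$. The rest of the proof is deterministic.

*Step 2: $F_\varepsilon(A)\to\varphi|A|$ for every bounded $A$ with $|\partial A|=0$.* This is the usual approximation by cubes. Let $U\Subset\operatorname{int}A$ be a finite union of cubes $\delta(z+[0,1)^k)$ with $z\in\mathbb Z^k$, and let $n=\lfloor\delta/\varepsilon\rfloor$. For small $\varepsilon$ the corresponding cubes $\varepsilon n(z+[0,1)^k)$ lie in $A$. Use Step 1 on these cubes and (6.1) on the rest of $A$. This gives
$$
\limsup_\varepsilon F_\varepsilon(A)\le\varphi|U|+C|A\setminus U|,
$$
and hence $\limsup_\varepsilon F_\varepsilon(A)\le\varphi|A|$.

For the reverse inequality, take $Q=[-L,L)^k\supset A$ with $L\in\mathbb N$, and let $n=\lceil1/\varepsilon\rceil$. By subadditivity and (6.1),
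$$
\varepsilon^kF_1(nQ)\le F_\varepsilon(A)+F_\varepsilon(Q\setminus A)+O(\varepsilon).
$$
The left side tends to $\varphi|Q|$, and $\limsup_\varepsilon F_\varepsilon(Q\setminus A)\le\varphi|Q\setminus A|$. So $\liminf_\varepsilon F_\varepsilon(A)\ge\varphi|A|$.

*Step 3: localization in the height.* For such $A$, put $A_I=\{y\in A:y\cdot\nu\in I\}$. We claim that for every bounded interval $I$,
$$
\int_Im_\varepsilon(g_h,A)\,dh\ \longrightarrow\ \varphi|A_I|=\varphi\int_I\mu_{g_h}(A)\,dh.\tag{6.2}
$$
Let $I'=N_\gamma(I)$ with $\gamma>0$. Subadditivity gives
$$
F_\varepsilon(A,I)\le F_\varepsilon(A_{I'})+F_\varepsilon(A\setminus A_{I'},I).
$$
When the last term is estimated as in (6.1), only pairs with $|x-y|\ge\gamma$ contribute. It therefore tends to $0$ by (3.2). Step 2 and $\gamma\to0$ yield $\limsup_\varepsilon F_\varepsilon(A,I)\le\varphi|A_I|$.

The same argument applies to $\mathbb R\setminus I$. Since $F_\varepsilon(A,I)+F_\varepsilon(A,\mathbb R\setminus I)\to\varphi|A|$, both upper bounds are limits. This proves (6.2).

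*Step 4: a single hyperplane, in any direction.* Let $g=g^{ab}_{z,\nu}$ and $A\ni z$ be as in the statement, now with $\nu$ arbitrary. Put $\sigma=\mu_g(A)>0$ and $A(t)=z+t(A-z)$. Choose $\nu_n\in V$ with $\nu_n\to\nu$, and write
$$
\varphi_n=\varphi(a,b,\nu_n),\qquad g_{n,h}=g^{ab}_{z+h\nu_n,\nu_n}\quad(0<h<1/n).
$$
The area of a hyperplane section of an open bounded convex set varies continuously among hyperplanes that meet the set. So for fixed $t>0$, as $n\to\infty$ and uniformly in $h$,
$$
\mu_{g_{n,h}}(A(t))=\mu_{g_{n,h}}\big(\overline{A(t)}\big)\to t^{k-1}\sigma,\qquad|A(t)\cap\{g_{n,h}\ne g\}|\to0.
$$
Write $o_n(1)$ for terms that vanish as $n\to\infty$. Then (6.2) gives
$$
\lim_{\varepsilon\to0}\ n\int_0^{1/n}m_\varepsilon(g_{n,h},A(t))\,dh=\varphi_nt^{k-1}\sigma+o_n(1).
$$

Fix $\theta\in(\frac12,1)$ and any sequence $\varepsilon\to0$. Use Lemma 3(a) to bound $m_\varepsilon(g,A)$ in terms of $m_\varepsilon(g_{n,h},A(\theta))$, and $m_\varepsilon(g_{n,h},A(1/\theta))$ in terms of $m_\varepsilon(g,A)$. Average in $h$ and let $\varepsilon\to0$. Fatou's lemma applies because these minima are bounded uniformly in $h$ and $\varepsilon$, by (4.2) and Lemma 2. We obtain
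$$
\begin{aligned}
m^+(g,A)&\le\varphi_n\sigma+C(1-\theta)\sigma+o_n(1),\\
\varphi_n\sigma&\le m^-(g,A)+C(1-\theta)\sigma+o_n(1).
\end{aligned}
$$
Letting $n\to\infty$ and then $\theta\to1$ gives
$$
\sigma\limsup_n\varphi_n\le m^-(g,A)\le m^+(g,A)\le\sigma\liminf_n\varphi_n .
$$
So all four quantities are equal. In particular, $\varphi(a,b,\nu_n)$ converges whenever $\nu_n\in V$ converges. Thus $\varphi(a,b,\cdot)$ extends continuously to the sphere, and $m_\varepsilon(g,A)\to\varphi(a,b,\nu)\sigma$. The extension is measurable and invariant, being a limit of invariant random variables. ∎

**Proof of Theorem A.** Fix $\omega$ as in Proposition 5. Along every sequence $\varepsilon\to0$ we have $\phi^\pm(z,a,b,\nu)=\varphi(a,b,\nu)$. Proposition 4 therefore gives Γ-convergence with density $\varphi$, for every $D$.

If the action is ergodic, the countably many invariant variables $\varphi(a,b,\nu)$ with $\nu\in V$ are almost surely constant. By continuity, $\varphi$ is deterministic.

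It remains to identify $\varphi$ with (1.1). Let $g=g^{ab}_{0,\nu}$, $Q=Q_\nu$ and $Q'=(1-2\eta)Q$ with $0<\eta<\frac12$. For $\varepsilon=1/t$, the normalized minimum in (1.1) equals
$$
M^\eta_\varepsilon=\min\{E_\varepsilon(v,Q):\ v=g^\varepsilon\text{ outside }Q'\}.
$$
Extend a minimizer for $m_\varepsilon(g,Q')$ by $g^\varepsilon$. Then (4.1) and (4.2) give
$$
M^\eta_\varepsilon\le m_\varepsilon(g,Q')+2G_\varepsilon(g,Q\setminus Q').
$$
Conversely, let $v$ attain $M_\varepsilon^\eta$. In $\beta_\varepsilon(v,g,Q)$, the sites $x\in Q\setminus Q'$ contribute at most $2G_\varepsilon(g,Q\setminus Q')$. The sites $x\in Q'$ occur only in pairs with $|x-y|\ge\eta$, so they contribute $o(1)$ by (3.2). Hence
$$
m_\varepsilon(g,Q)\le M^\eta_\varepsilon+2G_\varepsilon(g,Q\setminus Q')+o(1).
$$
We have $\mu_g(Q)=1$ and $\mu_g(\overline Q\setminus Q')\le C\eta$ when $a\ne b$; the case $a=b$ is trivial. By Lemma 2 and Proposition 5,
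$$
\varphi(a,b,\nu)-C\eta\le\liminf_{\varepsilon\to0}M^\eta_\varepsilon\le\limsup_{\varepsilon\to0}M^\eta_\varepsilon\le\varphi(a,b,\nu)+C\eta .
$$
Letting $\eta\to0$ shows that the limit (1.1) exists and equals $\varphi(a,b,\nu)$. ∎
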